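\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\F}{\mathscr F}
\newcommand{\C}{\mathscr C}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}

\title{\bf A Maximum Principle Proof of Derivative Inequalities
for Subelliptic Diffusion Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The derivative-variance and derivative-entropy inequalities of F.-Y. Wang
under a generalized curvature condition are both obtained from a single
application of the maximum principle. The a priori gradient bound, which is the
main step of the known proof, is not needed and follows as a special case. The
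argument covers $C^2$ diffusion vector fields and a $C^1$ drift.
\end{abstract}

\section{Introduction}

The method of Bakry and \'Emery \cite{BE} turns a pointwise curvature condition
into inequalities for a diffusion semigroup. It was carried over to subelliptic
operators in \cite{BG,BB}, and then by Wang \cite{W} to a much wider class of
curvature conditions. The algebra in this method is short. On a non-compact
manifold, most of the work goes into controlling the derivatives of the
semigroup at infinity. In this note we prove the main result of \cite{W} without
establishing such a control first.

Consider, on a connected smooth manifold $M$, the operator
$$L=\sum_{j=1}^nX_j^2+X_0,$$
where the vector fields $X_1,\dots,X_n$ are $C^2$ and $X_0$ is $C^1$. We write
$P_t$ for its diffusion semigroup and $\G(f,g)=\sum_{j=1}^n(X_jf)(X_jg)$. A
$C^2$-diffusion square field is an expression $\bar\G(f,g)=\bar a(\dd f,\dd g)$,
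with $\bar a$ a $C^2$ field of non-negative symmetric bilinear forms on $T^*M$.
Put
$$\bar\G(f)=\bar\G(f,f),\qquad
\bar\G_2(f)=\tfrac12L\bar\G(f)-\bar\G(f,Lf).$$
The hypothesis of \cite{W} is as follows.

\paragraph{(A)} \emph{We are given $C^2$-diffusion square fields
$\G^{(0)}=\G,\G^{(1)},\dots,\G^{(l)}$, with sum $\tG$, and continuous functions
$K_0,\dots,K_l$ on $(0,\infty)^l$, for which
\begin{equation}\label{GC}
\G_2(f)+\sum_{i=1}^lr_i\G_2^{(i)}(f)\ge\sum_{i=0}^lK_i(r_1,\dots,r_l)\G^{(i)}(f),
\quad f\in C^3(M),\ r_1,\dots,r_l>0.
\end{equation}
In addition, some smooth function $W\ge1$ with compact sublevel sets satisfies
$LW\le C_0W$ and $\tG(W)\le C_0W^2$ for a constant $C_0>0$.}

\medskip
Denote by $\C$ the class of bounded smooth functions $f$ with $\tG(f)$ bounded.

\begin{thm}[{\cite[Theorem 1.1]{W}}]\label{T}
Let {\bf (A)} hold and let $t>0$. Suppose that $b_0,\dots,b_l\in C^1([0,t])$ are
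strictly positive on $(0,t)$ and satisfy
\begin{equation}\label{b}
b_i'+2b_0K_i\Big(\frac{b_1}{b_0},\dots,\frac{b_l}{b_0}\Big)\ge0
\quad\text{on }(0,t),\qquad 1\le i\le l,
\end{equation}
$$c_b:=-\inf_{(0,t)}\Big\{b_0'+2b_0K_0\Big(\frac{b_1}{b_0},\dots,
\frac{b_l}{b_0}\Big)\Big\}<\infty.$$
\begin{enumerate}
\item[$(1)$] Every $f\in\C$ satisfies
$$2\sum_{i=0}^l\big\{b_i(0)\G^{(i)}(P_tf)-b_i(t)P_t\G^{(i)}(f)\big\}
\le c_b\big\{P_tf^2-(P_tf)^2\big\}.$$
\item[$(2)$] Under the additional condition
\begin{equation}\label{EX}
\G^{(i)}(\G(f),f)=\G(\G^{(i)}(f),f),\qquad 1\le i\le l,\ f\in C^\infty(M),
\end{equation}
every positive $f\in\C$ satisfies
$$\sum_{i=0}^l\Big\{b_i(0)\frac{\G^{(i)}(P_tf)}{P_tf}
-b_i(t)P_t\frac{\G^{(i)}(f)}f\Big\}
\le c_b\big\{P_t(f\log f)-(P_tf)\log P_tf\big\}.$$
\end{enumerate}
\end{thm}

The statement presupposes that $P_tf$ is differentiable, as it is when the
vector fields are smooth and $\partial_t-L$ is hypoelliptic. We prove the
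inequalities at every point where $P_tf$ is differentiable, and assume no other
regularity of the semigroup. In (2) we use the convention $0\cdot\infty=0$.

The proof in \cite{W} has two stages. First, $\tG(P_sf)$ is shown to be bounded,
by stochastic calculus for a cutoff operator $h^2L$ and a passage to the limit
through the intrinsic distance of $\tG$. Then this bound is used to turn local
submartingales into submartingales, once for (1) and once for (2). Related works
keep this order. The bound is a hypothesis in \cite{BG,GT}, verified separately
for particular geometries; it is referred to \cite{BB,W} in \cite{B}; and the
recent paper \cite{BY} uses a localization lemma followed by a submartingale
argument. We remove the first stage by means of three observations.

\begin{enumerate}
\item[(a)] Both assertions say that
$\F_s(v)=\Phi''(v)\sum_ib_i(s)\G^{(i)}(v)+c_b\Phi(v)$ satisfies
$\F_0(P_tf)\le P_t\F_t(f)$, for $\Phi(v)=v^2/2$ or $\Phi(v)=v\log v$.

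\item[(b)] Let $h$ cut off at the level $W=m$, and let $u$ solve the backward
equation for $h^2L$. Then $\F_s(u)$ is a subsolution up to an error of order
$\frac Wm(1+\tG(u)+h^{-2})$.

\item[(c)] The term $\tG(u)$ in this error does not have to be estimated in
advance. Once the $b_i$ are slightly increased, it is dominated, up to a
constant, by the amount by which the desired comparison fails. The maximum
principle then bounds that amount by a multiple of $W/(mh^2)$, which tends to $0$
as $m\to\infty$.
\end{enumerate}

The operator $h^2L$, the bound on $h^2Lu$ and the weight $h^{-2}$ are taken from
\cite[Lemma 2.1]{W}; what is new here is their use in (b) and (c). The identity
\eqref{Bo} below is the usual one (see \cite{BG,BB}), written in the formalism
of \cite{M}. Functionals like $\F_s$ occur in \cite{B,GT}, and estimating
gradients by the maximum principle is Bernstein's method. Our limit step uses a
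standard device from the theory of viscosity solutions \cite{CL}.

Section 2 contains the proof of Theorem \ref{T}. Section 3 is needed only when
the vector fields are not smooth, a case in which the third derivatives of the
semigroups used in \cite{W} need not exist.

\section{Proof of Theorem \ref{T}}

Let $\xi_s$ be the $L$-diffusion and $\tau_R=\inf\{s\ge0:W(\xi_s)\ge R\}$. Since
$LW\le C_0W$,
\begin{equation}\label{NE}
\mathbb P^x(\tau_R\le t)\le\e^{C_0t}W(x)/R.
\end{equation}
So $\xi_s$ does not explode, and $P_t$ preserves locally uniform convergence of
uniformly bounded sequences.

Fix a smooth non-increasing function $\chi$ on $[0,\infty)$ which equals $1$ on
$[0,\frac12]$, is positive on $[0,1)$ and vanishes on $[1,\infty)$. For $m\ge1$
set
$$z=W/m,\qquad h=h_m=\chi(z),\qquad D=\{z<1\},\qquad \rho=z/h^2\ \text{ on }D.$$
Below, $C,C_1,C_2$ denote positive constants which never depend on $m$. On $D$
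we have
\begin{equation}\label{cut}
1-h^2\le Cz,\qquad \tG(h)\le Cz^2,\qquad h^2L\rho\le C_2\rho.
\end{equation}
Indeed, $Lz\le C_0z$ and $\tG(z)\le C_0z^2$. For the last inequality, note that
$\theta(z)=z\chi(z)^{-2}$ satisfies $\theta'\ge0$ and
$\theta'+|\theta''|\le C\chi^{-4}$, so that
$L\rho=\theta'Lz+\theta''\G(z)\le Czh^{-4}$.

Let $\C_0$ be the class of smooth functions which are constant outside a compact
set.

\begin{lem}\label{L1}
Let $f\in\C_0$. For each $m\ge1$ there is a smooth function $u=u_s(x)$ on
$[0,t]\times M$ such that $u_t=f$, $\inf f\le u\le\sup f$, and, with
$\eta:=(\partial_s+h^2L)u$,
\begin{equation}\label{u}
|h^2Lu|\le C,\qquad |\eta|+\tG(\eta)^{1/2}\le 1/m\qquad\text{on }[0,t]\times D.
\end{equation}
Moreover, $u_0\to P_tf$ locally uniformly as $m\to\infty$.
\end{lem}

\begin{proof}
If the vector fields are smooth, take $u_s=Q_{t-s}f$, where $Q_s$ is the
semigroup of the compactly supported operator $h^2L$. By Kolmogorov's equation
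(recalled in Section 3), $u$ is smooth, $\eta=0$ and $h^2Lu_s=Q_{t-s}(h^2Lf)$,
which gives \eqref{u}. In general $u$ is obtained by mollifying the
coefficients; see Section 3. Since $h=1$ on $\{W\le m/2\}$, Dynkin's formula for
$u_s(\xi_s)$ stopped at $t\wedge\tau_{m/2}$, together with \eqref{NE}, gives
$|u_0-P_tf|\le t/m+4\|f\|_\infty\e^{C_0t}W/m$.
\end{proof}

Next we introduce the functional. Let $K=\min_iK_i(1,\dots,1)$, so that
$\tG_2\ge K\tG$. Fix $\delta>0$ and put
$$\beta_i(s)=b_i(s)+\delta\e^{-2Ks},\qquad
G_s=\sum_{i=0}^l\beta_i(s)\G^{(i)},\qquad G_s'=\sum_{i=0}^l\beta_i'(s)\G^{(i)}.$$
Then $C^{-1}\tG\le G_s\le C\tG$ and $|G_s'|\le C\tG$ on $[0,t]$. Multiply
\eqref{GC}, with $r_i=b_i/b_0$, by $2b_0$, and use \eqref{b}, the definition of
$c_b$ and $\tG_2\ge K\tG$. This gives
\begin{equation}\label{G}
2(G_s)_2+G_s'+c_b\G\ge0
\end{equation}
for $s\in(0,t)$, and by continuity for $s\in[0,t]$.

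Take $\Phi(v)=v^2/2$ in case (1). Take $\Phi(v)=v\log v$ in case (2), where $v$
is always positive. Define
\begin{align*}
\F_s(v)&=\Phi''(v)G_s(v)+c_b\Phi(v),\\
\dot\F_s(v;\psi)&=\frac{\dd}{\dd\ve}\Big|_{\ve=0}\F_s(v+\ve\psi)
=\big\{\Phi'''(v)G_s(v)+c_b\Phi'(v)\big\}\psi+2\Phi''(v)G_s(v,\psi).
\end{align*}
For smooth $v$ we have
\begin{equation}\label{Bo}
L\F_s(v)-\dot\F_s(v;Lv)+\Phi''(v)G_s'(v)
=\frac{\{2(G_s)_2+G_s'+c_b\G\}(\Phi'(v))}{\Phi''(v)}\ge0.
\end{equation}
Here the term with $c_b$ comes from $L\Phi(v)-\Phi'(v)Lv=\Phi''(v)\G(v)$. In
case (1) the rest is the definition of $(G_s)_2$. In case (2), let $q=\log v$,
so that $\Phi''(v)G_s(v)=vG_s(q)$ and $Lv=v(Lq+\G(q))$. Then
\begin{align*}
L\big(vG_s(q)\big)&=G_s(q)Lv+vLG_s(q)+2v\G(q,G_s(q)),\\
\dot\F_s(v;Lv)-c_b\Phi'(v)Lv&=G_s(q)Lv+2vG_s(q,Lq)+2vG_s(q,\G(q)),
\end{align*}
and by \eqref{EX} the difference is $2v(G_s)_2(q)$.

The following comparison is the main step.

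\begin{lem}\label{L2}
Let $f,g\in\C_0$ satisfy $\F_t(f)\le g$, with $\inf f>0$ in case $(2)$. Let $u$
and $w$ be the functions given by Lemma \ref{L1} for $f$ and $g$ respectively.
Then, for a constant $\lambda$ independent of $m$,
$$\F_0(u_0)\le w_0+\e^{\lambda t}\rho\qquad\text{on }D.$$
\end{lem}

\begin{proof}
(i) Put $H=\F_s(u_s)-w_s$ and $N=1+\tG(u)$. Since $\partial_su=\eta-h^2Lu$ and
$$\dot\F_s(u;h^2Lu)=h^2\dot\F_s(u;Lu)+4\Phi''(u)(hLu)G_s(u,h),$$
inequality \eqref{Bo}, multiplied by $h^2$, yields
$$(\partial_s+h^2L)\big[\F_s(u_s)\big]\ge
(1-h^2)\Phi''(u)G_s'(u)-4\Phi''(u)(hLu)G_s(u,h)+\dot\F_s(u;\eta).$$
The values of $u$ lie in $[\inf f,\sup f]$, where $\Phi$ is smooth and
$\Phi''>0$. We use \eqref{cut}, \eqref{u}, the Cauchy--Schwarz inequality and
$1/m\le z$. On $D$, the three terms on the right are then bounded in absolute
value by
$$CzN,\qquad Czh^{-1}\sqrt N\le C(zN+\rho),\qquad CzN$$
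respectively. Also $|(\partial_s+h^2L)w|\le z$. Hence
$(\partial_s+h^2L)H\ge-C(zN+\rho)$.

Now $\Phi''(u)G_s(u)=H+w-c_b\Phi(u)\le H+C$ and $\tG\le CG_s$, so $N\le C(1+H)$
wherever $H\ge0$. As $z\le\min\{1,\rho\}$, we arrive at
\begin{equation}\label{H}
(\partial_s+h^2L)H\ge-C_1(H+\rho)\qquad
\text{at the points of $[0,t]\times D$ where }H\ge0.
\end{equation}

(ii) Let $\lambda=2C_1+C_2$ and $\Psi=\e^{\lambda(s-t)}H-\rho$. We have to show
that $\Psi\le0$ on $[0,t]\times D$. Suppose not. The function $H$ is bounded
there, and the sublevel sets of $\rho$ are compact subsets of $D$, so $\Psi$
attains a positive maximum. This happens at a time $s<t$, because $H\le0$ at time
$t$. At the maximum point $\e^{\lambda(s-t)}H>\rho$, and \eqref{H} and
\eqref{cut} give
$$0\ge(\partial_s+h^2L)\Psi\ge(\lambda-C_1)\e^{\lambda(s-t)}H-(C_1+C_2)\rho>0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
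Let $f\in\C$, and in case (2) assume for now that $\inf f>0$. Write $U=P_tf$ and
$V=P_t\F_t(f)$. Let $x$ be a point where $U$ is differentiable. We claim that
\begin{equation}\label{goal}
\F_0(U)(x)\le V(x).
\end{equation}

The functions $f_k=\inf f+h_k(f-\inf f)$ belong to $\C_0$, take values in
$[\inf f,\sup f]$ and equal $f$ on $\{W\le k/2\}$. By \eqref{cut}, $\tG(f_k)$ is
bounded uniformly in $k$. Choose $g_k\in\C_0$ with
$\F_t(f_k)\le g_k\le\F_t(f_k)+1/k$. By \eqref{NE}, $P_tf_k\to U$ and
$P_tg_k\to V$ locally uniformly. Apply Lemmas \ref{L1} and \ref{L2} to $f_k$ and
$g_k$, with $m\ge2k$ so large that $|u_0-P_tf_k|$, $|w_0-P_tg_k|$ and
$\e^{\lambda t}\rho$ are at most $1/k$ on $\{W\le k\}$. The smooth functions
$U_k=u_0$ and $V_k=w_0+1/k$ then satisfy
\begin{equation}\label{app}
\F_0(U_k)\le V_k\ \text{ on }\{W\le k\},\qquad
U_k\to U,\quad V_k\to V\ \text{ locally uniformly}.
\end{equation}
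In particular, $U$ and $V$ are continuous.

Work in a chart centred at $x$, and let $p=\dd U(x)$. Given $\ve>0$, choose
$R\in(0,\ve)$ such that $|U(y)-U(0)-p\cdot y|\le\ve R/2$ for $|y|\le R$. For
large $k$, the function $U_k(y)-p\cdot y-\ve|y|^2/R$ is larger at $0$ than
anywhere on $\{|y|=R\}$. It therefore has a critical point $y$ with $|y|<R$, and
there $|\dd U_k(y)-p|\le2\ve$. So, along a subsequence, there are points
$x_k\to x$ with $\dd U_k(x_k)\to p$. Since $\F_0(v)(y)$ depends continuously on
$(y,v(y),\dd v(y))$, \eqref{goal} follows from \eqref{app}.

Letting $\delta\to0$ in \eqref{goal} gives (1), and gives (2) when $\inf f>0$.
For any positive $f\in\C$, apply (2) to $f+\ve$ and let $\ve\downarrow0$, using
$P_t(f+\ve)=P_tf+\ve$ and monotone convergence for $P_t(\G^{(i)}(f)/(f+\ve))$.
\end{proof}

For $b_0=\dots=b_l=\e^{-2Ks}$, condition \eqref{b} holds and $c_b\le0$. So
assertion (1) contains the bound $\tG(P_tf)\le\e^{-2Kt}P_t\tG(f)$, which is the
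starting point of the proof in \cite{W}.

\section{Vector fields of finite regularity}

It remains to construct the function $u$ of Lemma \ref{L1} for $X_0\in C^1$ and
$X_1,\dots,X_n\in C^2$. Neither \eqref{GC} nor \eqref{EX} plays any role here.

We use the classical form of Kolmogorov's equation (see \cite[Chapter V]{IW} or
\cite[Section 4.6]{K}). Let $\sigma_1,\dots,\sigma_n,Z$ be smooth compactly
supported vector fields on $\R^d$, and let $Q_s$ be the diffusion semigroup of
$$A=a:\nabla^2+Z\cdot\nabla,\qquad a=\sum_{j=1}^n\sigma_j\otimes\sigma_j.$$
If $f$ is smooth and constant outside a compact set, then $Q_sf(x)$ is smooth in
$(s,x)$ and $\partial_sQ_sf=AQ_sf=Q_sAf$. Moreover, for $s\le t$, the spatial
derivatives of $Q_sf$ of orders $1,2,3$ are bounded in terms of $t,n,d$ and the
sup norms of the derivatives of orders $1,2,3$ of $\sigma_j,Z,f$. (These bounds
come from the moment estimates for the differentiated stochastic equation, in
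which only derivatives of the coefficients appear.)

Embed $M$ as a closed submanifold of some $\R^d$. Extend the vector fields to
$\R^d$ with the same regularity, and extend $f$ to a smooth function with values
in $[\inf f,\sup f]$ which is constant outside a compact set. These extensions
do not depend on $m$. Now fix $m$, and extend $h$ to a smooth compactly supported
function with values in $[0,1]$. The vector fields are tangent to $M$, so the
extended operator $h^2L$ commutes with restriction to $M$. It has the above form,
with
$$\sigma_j=hX_j\in C^2,\qquad
Z=h^2\Big(X_0+\sum_{j=1}^n(X_j\cdot\nabla)X_j\Big)\in C^1.$$
If these are smooth, take $u_s=Q_{t-s}f$, restricted to $M$.

Otherwise, choose a signed kernel $\kappa\in C_c^\infty(\R^d)$ with integral $1$
and vanishing moments of orders $1$ and $2$. For $\ve\in(0,1]$, let
$\sigma_j^\ve$ and $Z^\ve$ be the convolutions of $\sigma_j$ and $Z$ with
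$\ve^{-d}\kappa(\cdot/\ve)$, and define $a^\ve,A^\ve,Q^\ve_s$ from them. Taylor's
formula gives, as $\ve\to0$,
\begin{equation}\label{mol}
\|\nabla^k(a^\ve-a)\|_\infty=o(\ve^{2-k}),\qquad
\|\nabla^k(Z^\ve-Z)\|_\infty=o(\ve^{1-k}),\qquad k=0,1.
\end{equation}
Since $\sigma_j$ and $Z$ are Lipschitz, $\nabla^k\sigma_j^\ve$ and
$\nabla^kZ^\ve$ are $O(\ve^{1-k})$ for $k\ge1$.

Let $u_s=Q^\ve_{t-s}f$. Then $u_t=f$ and $\inf f\le u\le\sup f$. Apply the
rescaling $\phi\mapsto\ve^{-1}\phi(\ve\,\cdot)$ to $u_s,\sigma_j^\ve,Z^\ve$ and
$f$. It preserves Kolmogorov's equation, and the rescaled coefficients and data
have derivatives of orders $1,2,3$ bounded uniformly in $\ve$. Consequently,
\begin{equation}\label{der}
\sup_{s\le t}\|\nabla^ku_s\|_\infty=O(\ve^{1-k}),\qquad k=1,2,3.
\end{equation}
Finally,
$$\eta=(h^2L-A^\ve)u=(a-a^\ve):\nabla^2u+(Z-Z^\ve)\cdot\nabla u.$$
By \eqref{mol} and \eqref{der}, uniformly on $[0,t]\times\R^d$ we have
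$\eta=o(\ve)$ and
$$|\nabla\eta|\le o(\ve)\,\ve^{-1}+o(\ve^2)\,\ve^{-2}+o(1)+o(\ve)\,\ve^{-1}=o(1).$$
Also, $|h^2Lu|\le|\eta|+\|A^\ve f\|_\infty\le\sup_{\R^d}|Lf|+o(1)$. Since $D$ is
relatively compact, the restriction of $u$ to $M$ satisfies \eqref{u} for small
$\ve$, with $C=1+\sup_{\R^d}|Lf|$. This completes the proof of Lemma \ref{L1}.
\qed

\end{document}
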